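\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{subsection}

\newcommand\bC{{\mathbb C}}
\newcommand\bG{{\mathbb G}}
\newcommand\bN{{\mathbb N}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\cD{{\mathcal D}}
\newcommand\cE{{\mathcal E}}
\newcommand\cI{{\mathcal I}}
\newcommand\cL{{\mathcal L}}
\newcommand\cM{{\mathcal M}}
\newcommand\cO{{\mathcal O}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cT{{\mathcal T}}
\newcommand\cV{{\mathcal V}}
\newcommand\cW{{\mathcal W}}
\newcommand\cX{{\mathcal X}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fp{{\mathfrak p}}
\newcommand\Aut{\operatorname{Aut}}
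\newcommand\PGL{\operatorname{PGL}}

\title{Wonderful varieties and log Fano pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the wonderful varieties of adjoint semisimple groups
without assuming that any group acts on them. Let $D_1,\ldots,D_r$ be
divisors with simple normal crossings in a nonsingular projective
variety $X$, meeting along a flag variety $Y=G/P$. Suppose that the
weights of their normal bundles along $Y$ are linearly independent sums
of positive roots. We show that the action of $G$ extends to the formal
neighborhood of $Y$, unless certain explicit weights occur, and that
$X$ is then dominated by a spherical variety. If $-K_X-\sum D_i$ is
ample, there are no exceptions, and $X$ is isomorphic to a spherical
variety in a Zariski neighborhood of $Y$. It is then wonderful exactly
when no stratum containing $Y$ as a divisor has a nonzero vector field
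vanishing along $Y$. As an application, log Fano specializations of
these wonderful varieties with constant closed orbit are spherical.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Let $X$ be a nonsingular complex projective variety and
$D=D_1+\cdots+D_r$ a divisor with simple normal crossings. Suppose that
the intersection $Y$ of the $D_i$ is nonempty. One says that $X$ is
wonderful under a semisimple group $G$ if the closures of the
$G$-orbits are the partial intersections of the $D_i$. Flag varieties,
complete quadrics and the completions of symmetric spaces of
\cite{DP83} are the classical examples. Luna \cite{Lu96} proved that
wonderful varieties are spherical, and he reduced the classification of
spherical varieties to that of the wonderful varieties of adjoint
groups \cite{Lu01}.

\medskip

Brion \cite{Br07a} set out to replace such assumptions on a group
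action with conditions on the geometry of $(X,D)$. He showed that if
$\cT_X(-\log D)$ is globally generated, then $X$ is a bundle of
spherical varieties over an abelian variety. Among the embeddings of a
given homogeneous space of a linear group, these log homogeneous
varieties have recently been characterized by Pezzini \cite{Pe26}.
Global generation still supplies the vector fields in advance, however.
For $D=\emptyset$, the problem of producing them from a numerical
condition is the Campana--Peternell conjecture, a proof of which is
given in the recent preprint \cite{JL26}. One is thus led to ask when
the homogeneity of the smallest stratum $Y$ propagates to $X$.

\medskip

We show that this happens under a positivity condition which is read on
$Y$ alone. Let $Y=G/P$ with $G$ adjoint. Each line bundle
$\cO_X(D_i)\vert_Y$ corresponds to a weight $\sigma_i$, which we call a
normal weight. We say that the pair is positive if every $\sigma_i$ is a
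nonzero sum of positive roots. The normal bundle of $Y$ need not be nef;
for instance, the normal weights of complete quadrics are twice the
simple roots. Denote by $X_i$ the intersection of the $D_j$ with
$j\neq i$. Our main result (Thm.~\ref{thm:won}) states that
{\it $X$ is a wonderful $G$-variety with boundary $D$ if and only if
$-K_X-D$ is ample, the pair is positive with linearly independent
normal weights, and no $X_i$ has a nonzero vector field vanishing along
$Y$}. No automorphism of $X$ is assumed to exist, and the only
positivity required of $\cT_X(-\log D)$ is that of its determinant. None
of the conditions can be omitted (Rem.~\ref{rem:ex}).

\medskip

The source of the group action is a local rigidity phenomenon. For a
positive pair, the action of $G$ extends to the formal neighborhood of
$Y$ as soon as the normal weights avoid two explicit families. This
neighborhood is then that of a closed orbit in a projective
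$G$-variety, which is spherical if the weights are independent
(Thm.~\ref{thm:loc}). For log Fano pairs with independent weights, the
two families cause no obstruction either, and the spherical variety is
birational to $X$ (Thm.~\ref{thm:fano}). We deduce that a log Fano
specialization of a wonderful $G$-variety is spherical, provided that
the closed orbit does not degenerate (Cor.~\ref{cor:spe}).

\medskip

Two extreme cases of the question were understood. If $Y$ is a point and
$-K_X-D$ is ample, then $X$ is toric by a theorem of Loginov and Moraga
\cite{LM22}; the group which appears there is a torus, so that their
result is complementary to ours. If $Y$ is an ample divisor, the pairs
have been listed by Watanabe \cite{Wa08}. Wonderful varieties have also
been studied through deformations of horospherical cones, notably in
\cite{AB05,BC08}. There the deformations are equivariant by assumption,
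whereas equivariance is what we have to prove. Our argument does not use
the classification of wonderful varieties.

\medskip

Section 1 contains the cohomology computations on flag varieties. In
Section 2 we extend the action order by order, in the manner of
Griffiths \cite{Gr66}, and algebraize it by means of formal sections of
an ample line bundle, an idea which goes back to \cite{Ha68,Gi77}.
Section 3 deals with log Fano pairs. Extremal rays dispose of the
remaining weights, a version of the Koll\'ar--Shokurov connectedness
argument yields birationality, and a comparison of volumes shows that
the birational map is an isomorphism in the wonderful case.

\medskip

Two problems are left open.

\smallskip
\noindent
A) Does $G$ act regularly on every positive log Fano pair with
independent normal weights? We prove this in the situation of the main
result, and whenever all prime divisors meet $Y$.

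\smallskip
\noindent
B) Classify all log Fano pairs whose minimal stratum is a flag variety.
Without positivity they need not be spherical, as certain quadric
bundles show.

\bigskip
\noindent
{\bf Notation and conventions.}
The ground field is $\bC$. A {\it pair} $(X,D)$ consists of a
nonsingular projective variety $X$ of dimension $n$ and a simple normal
crossings divisor $D=D_1+\cdots+D_r$, such that the {\it minimal
stratum} $Y=D_1\cap\cdots\cap D_r$ is nonempty and connected. We put
$$
\cT:=\cT_X(-\log D),\qquad A:=-K_X-D,\qquad X_i:=\bigcap_{j\ne i}D_j,
$$
and write $\widehat X$ for the formal completion of $X$ along $Y$. The
pair is {\it log Fano} if $A$ is ample. We refer to \cite{KM98} for
extremal rays and the Kawamata--Viehweg vanishing theorem.

The group $G$ is connected, semisimple and adjoint, and acts faithfully
on the flag variety $G/P$. We choose the simple roots $S$ so that the
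weights of $\fg/\fp$ are positive roots, and denote by $S_P\subseteq S$
the simple roots of the Levi subgroup of $P$. A character $\lambda$ of
$P$ is an element of the root lattice orthogonal to $S_P$. The associated
line bundle $\cL(\lambda)$ has nonzero sections if and only if $\lambda$
is dominant. A weight is {\it positive} if it is a nonzero sum of simple
roots, and its {\it support} consists of the simple roots which occur.
Weights are ordered by comparing their coefficients in the basis $S$. A
simple root is {\it isolated} if it is orthogonal to all the others.
Finally, $(X,D)$ is {\it positive} if $Y=G/P$ and
$\cO_X(D_i)\vert_Y\cong\cL(\sigma_i)$ for positive weights
$\sigma_1,\ldots,\sigma_r$.

\section{Flag varieties}

\subsection{Negative twists}

Throughout this section, $Y=G/P$ and $\nu$ is a positive character of
$P$. We write $\cT_Y(-\nu)$ for $\cT_Y\otimes\cL(-\nu)$, and
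$w\cdot\mu=w(\mu+\rho)-\rho$ for the shifted action of the Weyl group.

Pulling back to the full flag variety and filtering by line bundles, one
obtains the following form of Bott's theorem \cite{Bo57}. If the simple
module $V_\mu$ occurs in the $j$th cohomology group of the homogeneous
bundle associated with a $P$-module, then $w\cdot\mu$ is a weight of that
module for some $w$ of length $j$. Note that $\mu-w\cdot\mu$ is a
nonnegative combination of at most $j$ simple roots. We shall apply this
to the twists of both ends of the exact sequence
\begin{equation}\label{eqn:p}
0\to\fp\to\fg\to\fg/\fp\to0.
\end{equation}
A weight of $\fp$ having a positive coefficient is a positive root with
support in $S_P$.

When $G$ is simple, let $\theta$ be the highest root and $\theta_s$ the
highest short root; they coincide in the simply laced case. Any nonzero
dominant element $\mu$ of the root lattice satisfies $\mu\geq\theta_s$.
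In particular, its support is the whole of $S$.

\begin{lemma}\label{lem:h0}
{\rm (i)} We have $H^0(Y,\cL(-\nu))=0$. The space $H^1(Y,\cL(-\nu))$ is a
line if $\nu$ is a simple root. Otherwise it is zero, unless
$\nu=m\alpha$ with $m\geq2$ and $\alpha$ isolated.

\smallskip\noindent
{\rm (ii)} The space $H^0(Y,\cT_Y(-\nu))$ has dimension at most $1$, and
is zero unless $\nu$ is a simple root.
\end{lemma}

\begin{proof}
(i) The weight $-\nu$ is not dominant. If $s_\alpha\cdot(-\nu)$ is
dominant, then its coefficients are nonnegative, so that $\nu=m\alpha$.
It then equals $(m-1)\alpha$, which is dominant exactly when $m=1$ or
$\alpha$ is isolated.

(ii) Let $V_\mu$ occur. Then $\beta:=\mu+\nu$ is a weight of $\fg/\fp$.
By (i) and (\ref{eqn:p}), there is also a simple root $\alpha$ such that
$\gamma:=s_\alpha\cdot\mu+\nu$ is a weight of $\fp$.

Suppose that $\mu\neq0$. Both $\mu$ and $\nu$ are supported in the
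component $S_1$ of $S$ which carries $\beta$, and $\beta>\theta_s$ there.
So $S_1$ has at least two elements, and $\gamma$ has positive coefficients
on $S_1\setminus\{\alpha\}$. Hence $S_1\setminus S_P=\{\alpha\}$, and
$\nu$ is a positive multiple of a fundamental weight. This gives
$\theta\geq\mu+\nu\geq2\theta_s$, which holds in no root system.

Thus every section is invariant. A nonzero one corresponds to a
$P$-eigenvector of weight $\beta=\nu=\gamma+\alpha$ in $\fg/\fp$, which
is unique up to scalar. If $\gamma\neq0$, then $\gamma$ is a positive root
supported in $S_P$, and $\alpha\notin S_P$. The relation
$[\fg_{-\gamma},\fg_\beta]=\fg_\alpha$ then shows that there is no such
eigenvector.
\end{proof}

\subsection{The first cohomology group}

We say that a weight is {\it special} if it has one of the two forms
$$
m\alpha\quad(m\geq1,\ \alpha\in S),\qquad
m\alpha+\alpha'\quad(m\geq2,\ \alpha\text{ isolated},\
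\alpha'\in S\setminus\{\alpha\}).
$$

\begin{proposition}\label{prop:h1}
If $\nu$ is not special, then $H^1(Y,\cL(-\nu))=0$ and $G$ acts trivially
on $H^1(Y,\cT_Y(-\nu))$.
\end{proposition}

\begin{proof}
The first assertion is contained in Lemma \ref{lem:h0}. If the support of
$\nu$ meets several components of $S$, write $Y=Y_1\times Y_2$ and
$\nu=\nu_1+\nu_2$ with both terms positive. By the K\"unneth formula, our
module is the sum of
$$
H^0(Y_1,\cT_{Y_1}(-\nu_1))\otimes H^1(Y_2,\cL(-\nu_2))
$$
and the symmetric term. Both have dimension at most $1$ by Lemma
\ref{lem:h0}, since $\nu$ is not special. If the support lies in one
component, the same formula allows us to discard the other components. So
we may assume that $G$ is simple and that the support of $\nu$ has at
least two elements.

Suppose that $V_\mu$ occurs with $\mu\neq0$; then $\mu\geq\theta_s$. By
(\ref{eqn:p}) and the first assertion, there exist $\alpha\in S$ and $w$
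of length $2$ such that
$$
\beta:=s_\alpha\cdot\mu+\nu\ \text{ is a positive root},\qquad
\gamma:=w\cdot\mu+\nu\ \text{ is a weight of }\fp.
$$
The first condition yields
\begin{equation}\label{eqn:ineq}
\nu=\beta-\mu\leq\theta-\theta_s\quad\text{on }S\setminus\{\alpha\}.
\end{equation}
Since $\nu$ is not a multiple of $\alpha$, the group $G$ is not simply
laced. We write weights by their coefficients, numbering the simple roots
as in Bourbaki's tables.

Assume first that the rank $l$ is at least $3$. Let $J$ consist of the two
simple roots involved in $w$. On $S\setminus J$ we have $\gamma=\mu+\nu$,
so $\gamma$ is a positive root supported in a component $K$ of $S_P$ which
contains $S\setminus J$. The support of $\nu$ either meets $K$, or equals
$S\setminus K$ and hence is adjacent to $K$. In both cases it contains
$K$: otherwise some root of $K$ would lie outside this support and be
adjacent to it, and would pair negatively with $\nu$. Thus $\gamma$ is a
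root with proper support whose coefficients exceed those of $\theta_s$ at
$l-2$ places at least.

In type $C_l$ we have $\theta_s=(1,2,\ldots,2,1)$ and
$\theta=(2,\ldots,2,1)$. So the first coefficient of $\gamma$ is $2$, whence
$\gamma=\theta$, which has full support. In type $F_4$ we have
$\theta_s=(1,2,3,2)$. So $\gamma$ has a coefficient $\geq3$, which is
impossible for a root with proper support. In type $B_l$ we have
$\theta_s=(1,\ldots,1)$ and $\theta=(1,2,\ldots,2)$, so that
$\gamma=(0,1,2,\ldots,2)$. Then $S_P=S\setminus\{\alpha_1\}$ and $\nu$ is a
multiple of $\theta_s$. Now (\ref{eqn:ineq}) forces $\alpha=\alpha_1$,
$\nu=\theta_s$ and $\beta=\theta$. But
$\langle\theta-\theta_s,\alpha_1^\vee\rangle=-1$, whereas
$\langle s_\alpha\cdot\mu,\alpha^\vee\rangle\leq-2$.

There remain the types $B_2$ and $G_2$. In these, every dominant element of
the root lattice other than $0$ and $\theta_s$ is $\geq\theta$. Hence
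$\mu=\theta_s$ by (\ref{eqn:ineq}). The possibilities for
$\nu=\beta-s_\alpha\cdot\theta_s$ with full support are as follows.
$$
\begin{array}{c|c|c|c|c}
 &\theta_s&s_\alpha\cdot\theta_s&w\cdot\theta_s&\nu\\ \hline
B_2&(1,1)&(-1,1),\ (1,0)&(-2,0),\ (-1,-4)&(2,1)\\
G_2&(2,1)&(0,1),\ (2,0)&(-3,0),\ (0,-2)&(3,1),\ (1,1),\ (1,2)
\end{array}
$$
None of these $\nu$ is orthogonal to a simple root, so that $S_P$ is empty.
On the other hand, $\gamma=w\cdot\theta_s+\nu$ always has a positive
coefficient. This is a contradiction.
\end{proof}

\section{Positive pairs}

\subsection{The formal action}

Let $(X,D)$ be a positive pair. The sheaf $\cT\vert_Y$ is the Atiyah algebra
of the principal $\bG_m^r$-bundle defined by the $\cL(\sigma_i)$. So we have
an exact sequence
\begin{equation}\label{eqn:at}
0\to\cO_Y^{\oplus r}\to\cT\vert_Y\to\cT_Y\to0
\end{equation}
and a canonical homomorphism $\fg\to H^0(Y,\cT\vert_Y)$. For nonzero
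$a\in\bN^r$, put
$$
D_a:=\sum a_iD_i,\qquad\sigma_a:=\sum a_i\sigma_i,\qquad
\cM_a:=\cT(-D_a)\vert_Y.
$$
By (\ref{eqn:at}) and Section 1, the group $G$ acts trivially on
$H^0(Y,\cM_a)$. It also acts trivially on $H^1(Y,\cM_a)$ unless $\sigma_a$
is special.

A {\it monomial ideal} is a sum $\cI$ of ideals $\cO_X(-D_a)$ with $a\neq0$.
It is stable under $\cT$, so that $\cT/\cI\cT$ is a sheaf of Lie algebras.
A {\it lift modulo} $\cI$ is a Lie algebra homomorphism
$\fg\to H^0(X,\cT/\cI\cT)$ which restricts to the canonical one on $Y$.

Consider monomial ideals $\cI\subseteq\cI'$ with $\cI'^2\subseteq\cI$. Then
$\cM:=\cI'\cT/\cI\cT$ is an abelian ideal of $\cT/\cI\cT$. Hence a lift
modulo $\cI'$ makes $\fg$ act on $\cM$ by brackets.

\begin{lemma}\label{lem:step}
If $\fg$ acts trivially on $H^1(X,\cM)$, then the given lift extends to a
lift modulo $\cI$. If $\fg$ acts trivially on $H^0(X,\cM)$, then there is at
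most one extension.
\end{lemma}

\begin{proof}
The connecting map gives a linear map $\delta:\fg\to H^1(X,\cM)$. Computing
with local lifts, one finds
$$
\delta([\xi,\eta])=\xi\cdot\delta(\eta)-\eta\cdot\delta(\xi).
$$
So $\delta=0$ if the action is trivial, as $\fg=[\fg,\fg]$. We then obtain
an extension of $\fg$ by the finite-dimensional abelian Lie algebra
$H^0(X,\cM)$, and it splits by Levi's theorem. Two splittings differ by a
map $\fg\to H^0(X,\cM)$ satisfying the same cocycle relation, which proves
the second assertion.
\end{proof}

Put $\cI_a:=\sum_i\cO_X(-(a_i+1)D_i)$.

\begin{proposition}\label{prop:form}
Assume that a lift modulo $\cI_a$ exists whenever $\sigma_a$ is special. Then
the canonical homomorphism extends uniquely to a homomorphism
$\fg\to H^0(\widehat X,\cT)$.
\end{proposition}

\begin{proof}
If $\cI'/\cI=\cO_Y(-D_a)$, then $\cM$ is $\cM_a$ with its natural action. Any
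monomial ideal with zero set $Y$ is reached from the ideal of $Y$ by finitely
many such steps. So there is at most one lift modulo any such ideal, by Lemma
\ref{lem:step}.

Enumerate the nonzero elements of $\bN^r$ so that $\sum a_i$ is
nondecreasing. Given $a$, let $\cI$ be the sum of the $\cO_X(-D_b)$ for $b$
after $a$, and let $\cI':=\cI+\cO_X(-D_a)$. It suffices to show that a lift
modulo $\cI'$ extends modulo $\cI$. This follows from Lemma \ref{lem:step} if
$\sigma_a$ is not special.

Otherwise, observe that $\cI\subseteq\cI_a$ and that
$\cI'/\cI\to(\cI'+\cI_a)/\cI_a$ is an isomorphism. Thus the obstruction
$\delta:\fg\to H^1(Y,\cM_a)$ is also the obstruction to extending the induced
lift from $\cI'+\cI_a$ to $\cI_a$. By uniqueness, this induced lift is the
reduction of the given lift modulo $\cI_a$. Hence $\delta=0$, and we conclude
by Levi's theorem as before.
\end{proof}

\subsection{Algebraization}

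We shall often use the equality
\begin{equation}\label{eqn:const}
H^0(\widehat X,\cO)=\bC,
\end{equation}
which holds because no $\cL(-\sigma_a)$ has nonzero sections.

By an {\it equivariant model} of $(X,D)$, we mean a normal projective
$G$-variety $X'$ containing $Y$ as an orbit, together with an \'etale
morphism $f$ from a neighborhood of $Y$ in $X'$ to $X$. We require that $f$
be the identity on $Y$, and that the component of $f^{-1}(D_i)$ through $Y$
have a $G$-stable closure $D_i'$ for every $i$.

\begin{proposition}\label{prop:alg}
Assume that the canonical homomorphism extends to
$\fg\to H^0(\widehat X,\cT)$, and that this action lifts to $L\vert_{\widehat X}$
for some very ample line bundle $L$ on $X$. Then $(X,D)$ has an equivariant
model $X'$.

If the normal weights are linearly independent, then $X'$ is spherical.
Moreover, $Y$ then has a $G$-stable neighborhood in $X'$ which is regular in
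the sense of {\rm\cite[Sec.~2.1]{Br07a}}, with boundary divisors $D_i'$ and
with $Y$ as its only closed orbit.
\end{proposition}

\begin{proof}
Let $\lambda$ be the weight of $L\vert_Y$. The space $H^0(\widehat X,L^m)$
has a separated filtration whose subquotients embed into the spaces of
sections of the line bundles on $Y$ with weights $m\lambda-\sigma_a$. These
vanish unless $m\lambda-\sigma_a$ has nonnegative coefficients, which bounds
$\sum a_i$ linearly in $m$. So there are $O(m^r)$ nonzero subquotients, each
of dimension $O(m^{n-r})$. It follows that $H^0(\widehat X,L^m)$ has finite
dimension $O(m^n)$.

The ring $\bigoplus_m H^0(\widehat X,L^m)$ is a domain on which $\fg$ acts by
derivations. Let $X'$ be the normalization of the Proj of the subring
generated in degree $1$. The universal cover of $G$ acts on $X'$. The
inclusion of $H^0(X,L)$ defines a dominant rational map
$f:X'\dashrightarrow X$, and $\dim X'=n$ by the above estimate.

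Since the coordinate rings of $\widehat X$ are normal, its natural map to
Proj lifts to $X'$. The map $f$ is defined along the image, and the composite
is the canonical map $\widehat X\to X$. So, for $y\in Y$ with image $y'$, the
composite
$$
\widehat\cO_{X,y}\to\widehat\cO_{X',y'}\to\widehat\cO_{X,y}
$$
is the identity. The middle ring is a domain of dimension $n$, and hence both
maps are isomorphisms. Thus $f$ is \'etale along a copy of $Y$, and identifies
the completion of $X'$ along $Y$ with $\widehat X$, compatibly with $\fg$. In
particular, $Y$ and the $D_i'$ are stable. The center of the universal cover
fixes $Y$ pointwise, and acts trivially on its normal bundle since the
$\sigma_i$ lie in the root lattice. Being finite, it acts trivially on $X'$.

If the $\sigma_i$ are independent, then $P$ acts on the normal space to $Y$
through a surjection onto $\bG_m^r$. By \cite[Prop.~2.1.2]{Br07a}, the Lie
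algebra $\fg$ generates the logarithmic tangent sheaf along $Y$, and hence on
a $G$-stable neighborhood. This neighborhood has finitely many orbits, so we
may shrink it until $Y$ is the only closed one. A log homogeneous variety
under a reductive group whose closed orbits are complete is spherical and
regular \cite[Lem.~3.1.2]{Br07a}.
\end{proof}

\begin{theorem}\label{thm:loc}
Let $(X,D)$ be a positive pair with no special normal weight. Then $(X,D)$ has
an equivariant model, which is spherical if the normal weights are linearly
independent.
\end{theorem}

\begin{proof}
Each $\sigma_i$ has at least two simple roots in its support, so no $\sigma_a$
is a multiple of a simple root. If $\sigma_a=m\alpha+\alpha'$, then every
summand involves $\alpha'$, so there is only one summand. Thus no $\sigma_a$
is special, and Proposition \ref{prop:form} applies.

Let $L$ be very ample. The sheaf of logarithmic differential operators of
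order $\leq1$ on $L$ is an extension of $\cT$ by $\cO_X$. Proposition
\ref{prop:h1} gives $H^1(\widehat X,\cO)=0$. In view of (\ref{eqn:const}),
the formal operators lying over $\fg$ therefore form a central extension of
$\fg$ by $\bC$. It splits, and we conclude by Proposition \ref{prop:alg}.
\end{proof}

\section{Log Fano pairs}

\subsection{Extremal rays and coverings}

When $A$ is ample, our standing assumption on $Y$ holds automatically (see
also \cite{Fu14}). Indeed, for any nonzero reduced divisor $E\leq D$, the
sheaf $\cO_X(-E)=\cO_X(K_X+(D-E)+A)$ has no cohomology, by the
Kawamata--Viehweg theorem. The Koszul complex then shows that every partial
intersection of the $D_i$ is nonempty and connected. Equipped with the
remaining divisors, such an intersection is a log Fano pair, and its
logarithmic anticanonical class is the restriction of $A$. Also, the cone of
curves of $X$ is spanned by finitely many extremal rays, all of which can be
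contracted.

The next two lemmas use extremal rays positive on the boundary, as is
customary for log Fano pairs \cite{Fu14,LM22}.

\begin{lemma}\label{lem:ray}
Let $(X,D)$ be log Fano, and let $R$ be an extremal ray which contains the
class of no curve in $D$. If $D_i\cdot R\neq0$ for some $i$, then $r=1$ and
the contraction of $R$ is a $\bP^1$-bundle having $D$ as a section.
\end{lemma}

\begin{proof}
Any curve $C$ with class in $R$ satisfies $D_j\cdot C\geq0$ for all $j$, and
hence $-K_X\cdot C=A\cdot C+D\cdot C\geq2$. Moreover, $D$ is relatively ample
and meets the fibers in finite sets, so these have dimension at most $1$. By
\cite[Thm.~1.2]{Wi91}, such a contraction is a conic bundle or the blow-up of
a nonsingular center of codimension $2$, with nonsingular target. As no
contracted curve has anticanonical degree $1$, it is a $\bP^1$-bundle, and
$D$ has degree $1$ on the fibers. So $D_i$ is a section. Any other component
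of $D$ would contain a fiber.
\end{proof}

\begin{lemma}\label{lem:meet}
Let $(X,Y)$ be a log Fano pair with $r=1$, where $Y$ is a flag variety. If
some prime divisor $E$ is disjoint from $Y$, then $X$ has a nonzero vector
field vanishing along $Y$.
\end{lemma}

\begin{proof}
Choose an extremal ray $R$ with $Y\cdot R>0$. If $R$ contains the class of a
curve in $Y$, then it contains that of a Schubert curve, which is free in $X$.
So all fibers of the contraction have positive dimension. Also $E\cdot R=0$,
so that $E$ contains a contracted curve. This curve meets $Y$, a
contradiction.

By Lemma \ref{lem:ray}, it follows that $X\setminus Y$ is a bundle of affine
lines. The barycenter of the finite multisection $E$ is a section. So
$X\setminus Y$ is a line bundle, and its Euler vector field has the required
property.
\end{proof}

We now adapt the proof of the connectedness theorem
\cite[Thm.~5.48]{KM98} to coverings.

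\begin{lemma}\label{lem:cov}
If a positive log Fano pair has an equivariant model $(X',f)$, then $f$ is
birational, and hence an open immersion near $Y$.
\end{lemma}

\begin{proof}
We may assume that $r\geq1$. Let $b:\widetilde X\to X$ be the blow-up of $Y$,
let $E:=b^{-1}(Y)$, and let $\widetilde D:=b^*D-rE$. Put
$\Delta:=E+(1-\varepsilon)\widetilde D$. Then
$$
-K_{\widetilde X}-\Delta=b^*A+\varepsilon\widetilde D
$$
is ample for small rational $\varepsilon>0$, and $E$ is the only divisor
over $\widetilde X$ with log discrepancy $0$ for $\Delta$.

Let $V$ be the blow-up along $Y$ of a small neighborhood of $Y$ in $X'$. It
is \'etale over $\widetilde X$ and contains a copy $E'$ of $E$. Complete $V$
to a nonsingular projective variety $Z$ with a morphism $h:Z\to\widetilde X$,
and define $\Theta$ by
$$
K_Z+\Theta=h^*(K_{\widetilde X}+\Delta).
$$
We may assume that $\Theta$ has simple normal crossings support. Log
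discrepancies are multiplied by ramification indices under pull-back. So the
coefficients of $\Theta$ are at most $1$, with equality exactly for the
components of $h^{-1}(E)$ which dominate $E$. Let $\Sigma$ be their sum. Then
$\lceil-\Theta\rceil=N-\Sigma$, where $N$ is effective, is disjoint from $V$,
and has no component in common with $\Sigma$.

The Kawamata--Viehweg theorem gives $H^1(Z,\cO_Z(N-\Sigma))=0$. Hence
$H^0(Z,\cO_Z(N))$ surjects onto $H^0(\Sigma,\cO_\Sigma(N))$, which contains
$H^0(\Sigma,\cO_\Sigma)$. But the elements of $H^0(Z,\cO_Z(N))$ are regular on
$V$, and hence constant by (\ref{eqn:const}). So $\Sigma$ is connected. Since
$E'$ is one of its connected components, $\Sigma=E'$. Thus $h$ has degree $1$.
\end{proof}

\subsection{The special weights}

If a simple root $\alpha$ is a character of $P$, then adding it to $S_P$
yields a $\bP^1$-fibration
$$
\pi:Y\to Y_\alpha=G/P_\alpha
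$$
with relative tangent sheaf $\cL(\alpha)$. The group $P_\alpha$ acts on the
fiber through $\PGL_2$. It therefore acts on $F_1:=\bP^1\times\bP^1$
preserving the diagonal, and on $F_2:=\bP^2$ preserving a conic. In both cases
we denote this curve by $C$. The variety $G\times^{P_\alpha}F_m$ contains
$G\times^{P_\alpha}C=Y$ as a divisor with normal weight $m\alpha$.

\begin{lemma}\label{lem:one}
Let $(X,Y)$ be a positive log Fano pair with $r=1$ and normal weight $\sigma$.

\smallskip\noindent
{\rm (i)} If $\sigma=m\alpha$ with $\alpha\in S$, then $m\leq2$, and
$X\cong G\times^{P_\alpha}F_m$ by an isomorphism which is the identity on $Y$.

\smallskip\noindent
{\rm (ii)} If $\sigma=m\alpha+m'\alpha'$, where $m,m'\geq1$ and
$\alpha,\alpha'$ are orthogonal simple roots which are characters of $P$, then
$m=m'$.
\end{lemma}

\begin{proof}
We treat both cases together, with $m'=0$ in the first. Let $\ell$ be a fiber
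of $\pi$, so that $A\cdot\ell=2$ and $Y\cdot\ell=2m$. Choose an extremal ray
$R$ with $Y\cdot R>0$, and let $\varphi:X\to B$ be its contraction.

Suppose first that $\varphi$ contracts no curve in $Y$. By Lemma
\ref{lem:ray}, the variety $X\setminus Y$ is a torsor under $\cL(-\sigma)$
over $B=Y$, and $A$ has degree $1$ on the fibers. The ruled surface over
$\ell$ contains $\ell$ as a section of self-intersection $2m$. Its minimal
section has self-intersection $-2e\leq0$, with $e$ an integer, and $A$ has
degree $2-m-e$ on it. So $m=1$ and $e=0$; in particular, the torsor is
nontrivial. Lemma \ref{lem:h0} shows that $\sigma=\alpha$, and that the class
of the torsor is unique up to scalar. Hence $X\cong G\times^{P_\alpha}F_1$.

Suppose now that $\varphi$ contracts a curve in $Y$. The face contracted by
$\varphi\vert_Y$ is spanned by Schubert curves on which $\cL(\sigma)$ has
positive degree. Such a curve corresponds to $\alpha$ or $\alpha'$. If both are
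contracted, then they are numerically equal in $X$, as they have the same
degree on $A$; so $m=m'$. By symmetry we may therefore assume that only $\ell$
is contracted. We must show that $m'=0$ and that (i) holds.

Since $\ell$ is free in $X$, all fibers of $\varphi$ have positive dimension,
and hence meet $Y$. Moreover, $R^1\varphi_*\cO_X(-Y)=0$ by the
Kawamata--Viehweg theorem, so that $\cO_B\to\varphi_*\cO_Y$ is surjective. It
follows that $B=Y_\alpha$ and $\varphi\vert_Y=\pi$. Thus every
scheme-theoretic fiber $F$ contains $F\cap Y\cong\bP^1$ as an ample Cartier
divisor. Each component of $F$ has dimension at least $2$, and so is a surface
containing this curve, along which $F$ is nonsingular. Hence $\varphi$ is flat,
and $F$ is integral since it is Cohen--Macaulay. We have
$Y\vert_F\equiv mA\vert_F$, whence
$$
m\,(A\vert_F)^2=A\cdot\ell=2.
$$
Recall from \cite[Chap.~I]{Fu90} that an integral polarized surface $(F,H)$
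satisfies $h^0(H)\leq H^2+2$. If equality holds and $H^2=1$, resp.~$2$, then
$H$ embeds $F$ as a plane, resp.~a quadric.

If $m=2$, then $\cO_X(A-Y)$ has no direct image since it is relatively
negative, and no higher direct images by the vanishing theorem. So
$\varphi_*\cO_X(A)\cong\pi_*\cO_Y(-K_Y)$, a bundle of rank $3$. Then $X$ is the
associated bundle of planes, that is, $G\times^{P_\alpha}F_2$. In particular,
$\sigma=2\alpha$.

If $m=1$, then $\cE:=\varphi_*\cO_X(Y)$ is an extension
$$
0\to\cO_B\to\cE\to\cW\to0,\qquad
\cW:=\pi_*\cL(\alpha)\otimes\cL(m'\alpha'),
$$
and $X$ is a bundle of quadrics in $\bP(\cE)$. It is defined by a line
subbundle $\cQ\subseteq S^2\cE$ which maps isomorphically onto the equation
$q$ of the conic bundle $Y\subset\bP(\cW)$. The latter is given by the Killing
form of $\PGL_2$, so that $\cQ\cong\cL(2m'\alpha')$. As $q$ is nondegenerate,
completing the square yields a splitting $\cE=\cO_Bs\oplus\cW$ in which $X$ has
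equation $q+cs^2=0$, with $c\in H^0(B,\cL(-2m'\alpha'))$. Since $X$ is
nonsingular, $c\neq0$. Hence $m'=0$, the section $c$ is a constant, and
$X\cong G\times^{P_\alpha}F_1$.
\end{proof}

\begin{lemma}\label{lem:spe}
Let $(X,D)$ be a positive log Fano pair with linearly independent normal
weights. If $\sigma_a$ is special, then there is a lift modulo $\cI_a$.
\end{lemma}

\begin{proof}
Suppose first that $\sigma_a$ is a multiple of a simple root. By independence,
only one $a_i$ is nonzero. By Lemma \ref{lem:one}, the action of $G$ extends to
$X_i$. The line bundles $\cO_X(D_j)\vert_{X_i}$ are linearized for the
universal cover of $G$, and this gives a homomorphism
$\fg\to H^0(X_i,\cT\vert_{X_i})$. It is a lift modulo the ideal of $X_i$, which
is contained in $\cI_a$.

Now let $\sigma_a=m\alpha+\alpha'$ with $m\geq2$ and $\alpha$ isolated. Then
$\alpha$ and $\alpha'$ are characters of $P$, and $Y=\bP^1\times Y_\alpha$.
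Exactly one summand of $\sigma_a$ involves $\alpha'$. By independence and Lemma
\ref{lem:one}, we may number the divisors so that
$$
a=(a_1,1,0,\ldots,0),\qquad\sigma_1\in\{\alpha,2\alpha\},\qquad
\sigma_2=b\alpha+\alpha',\quad b\in\{0,1\}.
$$
Then $X_1=F\times Y_\alpha$, where $F$ is $F_1$ or $F_2$, and
$$
\cO_X(D_1+D_2)\vert_{X_1}\cong H\boxtimes\cL(\alpha')
$$
for a line bundle $H$ on $F$. If $F=\bP^2$, then $H=\cO(2+b)$. We claim that if
$F=\bP^1\times\bP^1$, then $H$ has bidegree $(1,1)$, $(2,0)$, $(0,2)$ or $(2,2)$.

The degrees of $D_2$ on the two rulings of $F$ add up to $2b$, and $D_1$ has
degree $1$ on each. So it suffices to show that $d:=D_2\cdot\Gamma\leq1$ for
each ruling $\Gamma$. Suppose that $d\geq2$, and work in the stratum
$Z:=\bigcap_{j\geq3}D_j$. Since $A\cdot\Gamma=1$, the deformations of $\Gamma$
in $Z$ form an unsplit family, of anticanonical degree $d+2$. By
\cite[IV.2.6, II.4.21]{Ko96}, those through a given point sweep out a closed
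subset of dimension at least $d+1$, in which all curves are numerically
proportional to $\Gamma$. The divisors $D_1$ and $D_2$ are ample on this
subset, so it contains a curve of $Y$. On that curve $A-D_2$ has negative
degree. But $(A-D_2)\vert_Y$ is nef: indeed, $-K_Y$ has degree at least $2$ on
every Schubert curve, and $\sigma_2$ is at most $2$ on every simple coroot. This
proves the claim.

In all cases, we obtain
\begin{equation}\label{eqn:F}
h^0(F,H^{-1})=0,\qquad h^1(F,H^{-1})\leq1,\qquad
h^0(F,\cT_F\otimes H^{-1})\leq1.
\end{equation}
Let $s_i$ be a local equation of $D_i$, and consider the monomial ideals
$$
\cI=(s_2^2,s_3,\ldots,s_r)\ \subset\ \cI'=(s_1s_2,s_2^2,s_3,\ldots,s_r).
$$
The subscheme defined by $\cI'$ is obtained by gluing $X_1$ along $Y$ to the
first infinitesimal neighborhood of $Y$ in $X_2$. We have a lift on $X_1$ by the
first case. We have one on that neighborhood by the first case if $b=0$, and by
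Lemma \ref{lem:step} if $b=1$, since $\alpha+\alpha'$ is not special. So there
is a lift modulo $\cI'$.

The sheaf $\cM=\cI'\cT/\cI\cT$ equals $\cT(-D_1-D_2)\vert_{X_1}$, and
$\cT\vert_{X_1}$ has an equivariant filtration with quotients
$\cO^{\oplus(r-1)}$, $\cT_F(-\log C)$ and $\cT_{Y_\alpha}$. By the K\"unneth
formula, their contributions to $H^1(X,\cM)$ are subquotients of $0$, of
$$
H^0(F,\cT_F(-\log C)\otimes H^{-1})\otimes H^1(Y_\alpha,\cL(-\alpha')),
$$
and of
$$
H^1(F,H^{-1})\otimes H^0(Y_\alpha,\cT_{Y_\alpha}(-\alpha')),
$$
respectively. These modules have dimension at most $1$, by (\ref{eqn:F}) and
Lemma \ref{lem:h0}. So $\fg$ acts trivially on $H^1(X,\cM)$, and Lemma
\ref{lem:step} provides a lift modulo $\cI\subseteq\cI_a$.
\end{proof}

\subsection{Sphericity}

The preceding results combine as follows.

\begin{theorem}\label{thm:fano}
Let $(X,D)$ be a positive log Fano pair with linearly independent normal
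weights.

\smallskip\noindent
{\rm (i)} There is a projective spherical $G$-variety $X'$, regular near a
closed orbit $Y$, and a birational map $X\dashrightarrow X'$ which is an
isomorphism near $Y$ and sends the $D_i$ to the boundary divisors through $Y$.

\smallskip\noindent
{\rm (ii)} If every prime divisor of $X$ meets $Y$, then the action of $G$ on $Y$
extends to $(X,D)$, and $X$ is spherical.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:spe} and Proposition \ref{prop:form}, the Lie algebra $\fg$
acts on $\widehat X$. It acts on all powers of $\cO_X(A)=\wedge^n\cT$ by Lie
derivatives. So (i) follows from Proposition \ref{prop:alg} and Lemma
\ref{lem:cov}.

We thus obtain an action of $\fg$ on $X$ by rational vector fields, regular near
$Y$ and tangent to $D$. Under the assumption of (ii), they are regular in
codimension $1$, and hence everywhere. As $\fg$ is semisimple, they integrate to
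an action of the universal cover of $G$, which agrees birationally with the
action on $X'$.
\end{proof}

\subsection{Wonderful varieties}

We recall some facts about a wonderful $G$-variety $X$ with boundary $D$; see
\cite{Lu96,Lu01} and \cite[Sec.~2]{Br07b}. It is spherical, and its group of
equivariant automorphisms is finite. Its normal weights are its spherical roots.
They are linearly independent, and positive since $G$ is adjoint. The prime
divisors which are stable under a Borel subgroup but not under $G$ are called
colors. They form a basis of the Picard group and span the nef cone; together
with the $D_i$, they span the effective cone. Finally, $A$ is a combination of
all the colors with positive coefficients \cite[Sec.~4]{Br97}, so that $(X,D)$
is log Fano.

Note also that every prime divisor $E$ of a wonderful variety meets $Y$.
Otherwise, for $g\in G$, a rational function with divisor $gE-E$ would be
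constant by (\ref{eqn:const}). So $E$ would be $G$-stable, and would contain $Y$.

\begin{proposition}\label{prop:iso}
Let $(X,D)$ be a log Fano pair such that no $X_i$ has a nonzero vector field
vanishing along $Y$. Let $(X',D')$ be a wonderful $G$-variety, and
$\psi:X\dashrightarrow X'$ a birational map which is an isomorphism of pairs
between neighborhoods of the minimal strata. Then $\psi$ is an isomorphism.
\end{proposition}

\begin{proof}
Put $A':=-K_{X'}-D'$. If every prime divisor of $X$ meets $Y$, then $\psi$ is an
isomorphism in codimension $1$ which matches the ample divisors $A$ and $A'$, and
hence is an isomorphism. By Lemma \ref{lem:meet}, this settles the case $r\leq1$.

Let $r\geq2$. By induction, $\psi$ restricts to isomorphisms $D_i\cong D_i'$.
These identify the restrictions of $A$ and $D_j$ with those of $A'$ and $D_j'$,
including for $j=i$. Indeed, the corresponding line bundles agree near $Y$, and
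hence outside a subset of codimension at least $2$ in $D_i'$. For $t\in\bQ^r$, put
$$
L_t:=A-\sum t_iD_i,\qquad L_t':=A'-\sum t_iD_i'.
$$
Every term in the expansion of $A^n-L_t^n$ is computed on some $D_i$. Therefore
\begin{equation}\label{eqn:vol}
A^n-L_t^n=(A')^n-(L_t')^n.
\end{equation}

The points $t\geq0$ for which $L_t'$ is nef form a rational polytope containing
$0$. Choose a vertex $t$ at which $\sum t_i$ is maximal. Then $L_t'$ is not big.
Otherwise, for small $\varepsilon>0$, the class $L_t'-\varepsilon D'$ would be
the sum of a nonnegative combination of colors and of some $\sum c_iD_i'$ with
$c_i\geq0$. The point with coordinates $t_i+\varepsilon+c_i$ would then lie in
the polytope. So $(L_t')^n=0$.

We claim that $L_t$ is nef. It is nef on each $D_i$. If an extremal ray $R$
contains the class of no curve in $D$, then $D_i\cdot R=0$ for all $i$ by Lemma
\ref{lem:ray}, and so $L_t\cdot R=A\cdot R>0$. This proves the claim. Now
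(\ref{eqn:vol}) yields $A^n\geq(A')^n$.

Let $Z$ be the normalized graph of $\psi$, with projections $p$ to $X$ and $p'$ to
$X'$. The identification of $A$ with $A'$ near $Y$ defines a Cartier divisor $E$ on
$Z$ such that $p'^*A'=p^*A+E$. Every section of a multiple of $A$ extends to $X'$,
since all prime divisors of $X'$ meet $Y$. As $A$ is ample, it follows that $E$ is
effective. Moreover,
$$
0\geq(A')^n-A^n=\sum_{j=0}^{n-1}E\cdot(p^*A)^j\cdot(p'^*A')^{n-1-j}.
$$
All terms of the sum are nonnegative, so they all vanish. Thus $E$ has degree $0$
with respect to the ample divisor $p^*A+p'^*A'$, and $E=0$. Then $p^*A=p'^*A'$ is
ample, so that the birational morphisms $p$ and $p'$ are finite, and hence are
isomorphisms.
\end{proof}

We can now prove the characterization announced in the introduction.

\begin{theorem}\label{thm:won}
Let $(X,D)$ be a pair with minimal stratum $Y=G/P$. The action of $G$ on $Y$
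extends to $X$ and makes it a wonderful variety with boundary $D$ if and only if
the following conditions hold:

\smallskip\noindent
{\rm (a)} The divisor $-K_X-D$ is ample.

\smallskip\noindent
{\rm (b)} The weights of the line bundles $\cO_X(D_i)\vert_Y$ are linearly
independent sums of positive roots.

\smallskip\noindent
{\rm (c)} No $X_i$ has a nonzero vector field vanishing along $Y$.
\end{theorem}

\begin{proof}
Let $X$ be wonderful. We have recalled (a) and (b). Each $X_i$ is wonderful as
well. Its vector fields vanishing along $Y$ form a module which is filtered by
submodules of $H^0(Y,\cO_Y)$ and of the spaces $H^0(Y,\cM_a)$ for the pair
$(X_i,Y)$. So these fields are $G$-invariant. Since $\Aut_G(X_i)$ is finite, they
are zero.

Conversely, assume (a), (b) and (c). Let $X'$ be as in Theorem \ref{thm:fano}, and
let $U\subseteq X'$ be the regular neighborhood with unique closed orbit $Y$. We
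show that $U$ is complete, using the theory of spherical embeddings \cite{Kn91}.
The variety $U$ is a simple toroidal embedding with a complete closed orbit. So the
valuations $v_1,\ldots,v_r$ of its boundary divisors form a basis of the rational
vector space spanned by the valuation cone $\cV$. The embedding is complete if and
only if they generate $\cV$ as a cone.

Let $U_i\subseteq U$ be the stratum corresponding to $X_i$. Its open orbit has rank
$1$, and its valuation cone is the image of $\cV$ modulo the $v_j$ with $j\neq i$;
see e.g.~\cite[Thm.~1.1]{GH15}. Suppose that this image is the whole line. Then the
orbit is horospherical, and has a one-dimensional torus of equivariant
automorphisms. This torus acts on $U_i$ \cite[Lem.~3.1.3]{Br07a}, and fixes $Y$
pointwise since $P$ is its own normalizer. We obtain a nonzero vector field on a
neighborhood of $Y$ in $X_i$, vanishing along $Y$. By (c) and Lemma \ref{lem:meet},
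every prime divisor of $X_i$ meets $Y$. So this field is regular on $X_i$, which
contradicts (c).

Hence the image is the half-line spanned by $v_i$. In other words, the $i$th
coordinate is nonnegative on $\cV$, for every $i$. So $U$ is complete, and $X'=U$ is
wonderful. Proposition \ref{prop:iso} now shows that $X\cong X'$.
\end{proof}

\subsection{Specializations and examples}

The normal weights do not vary in a family with constant minimal stratum. This
leads to the following application.

\begin{corollary}\label{cor:spe}
Let $\cX\to B$ be a smooth projective family over a nonsingular curve, $\cD$ a
relative simple normal crossings divisor, and $0\in B$. Assume that the fibers over
$B\setminus\{0\}$ are isomorphic as pairs to a wonderful $G$-variety $(X,D)$. If the
fiber $(\cX_0,\cD_0)$ is log Fano and its minimal stratum is isomorphic to $Y$, then
$\cX_0$ is a spherical $G$-variety and $\cD_0$ is $G$-stable.
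\end{corollary}

\begin{proof}
We may replace $B$ with an \'etale neighborhood of $0$. Since flag varieties are
rigid, we may assume that the family of minimal strata is trivial. The special fiber
then has the same normal weights as $X$. By Theorem \ref{thm:fano}, it suffices to
exclude a prime divisor $E\subset\cX_0$ disjoint from $Y$.

As $H^2(\cX_0,\cO)=0$, we may assume that $\cO(E)$ extends to a line bundle $L$ on
$\cX$. For small rational $\varepsilon>0$, the class
$-K_{\cX}-(1-\varepsilon)\cD+\varepsilon L$ is relatively ample near $0$. Adding a
general effective representative of it to $(1-\varepsilon)\cD$, we obtain a
$\bQ$-divisor $\Delta$ with relative simple normal crossings and coefficients less
than $1$, such that $K_{\cX}+\Delta\sim_{\bQ}\varepsilon L$. The logarithmic
plurigenera of such a family are constant \cite[Thm.~4.2]{HMX18}. So a multiple of
$L$ is represented on a wonderful fiber by a nonzero effective divisor, whose class
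is trivial on $Y$.

This is impossible. The weight of each $D_i$ on $Y$ is positive, and that of each
color is dominant and nonzero, since colors meet $Y$ without containing it. So any
nonzero effective divisor has a weight on $Y$ whose coefficients have positive sum.
\end{proof}

\begin{remarks}\label{rem:ex}
(i) Let $Y$ be a nonsingular curve of bidegree $(1,2)$ in $X=\bP^1\times\bP^1$. Its
normal weight for $\PGL_2$ is $2\alpha$, and $A$ is nef but not ample. Conditions (b)
and (c) hold. Yet the action on $Y$ does not extend to $X$, since $\Aut^0(X,Y)$ fixes
the two ramification points of the projection of degree $2$.

\smallskip\noindent
(ii) Positivity cannot be omitted from (b). Let $q$ be a nondegenerate quadratic form
in $m\geq3$ variables $x$, and let $g$ define a nonsingular hypersurface of degree
$2d>l+1$ in $\bP^l$, where $l\geq2$. Consider the nonsingular quadric bundle
$$
X=\{q(x)=g\,z^2\}\to\bP^l.
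$$
Here the fiber coordinates $x$ have the nef class $\xi$, and $z$ has class $\xi-dh$,
where $h$ is the hyperplane class of $\bP^l$. The divisor $D=\{z=0\}$ is the flag
variety $Q^{m-2}\times\bP^l$, the divisor $A=(m-2)\xi+(l+1)h$ is ample, and (c) holds.
But $\Aut^0(X)$ acts trivially on $\bP^l$, as it preserves the discriminant
$\{g=0\}$. So $X$ is not even almost homogeneous.

\smallskip\noindent
(iii) Linear independence cannot be omitted either. Let $X$ be a quadric of odd
dimension $n\geq5$, and $D$ the sum of two general hyperplane sections. Then $(X,D)$ is
a positive log Fano pair satisfying (c), with $\sigma_1=\sigma_2=\theta_s$. The group
$\Aut^0(X,D)$ preserves the pencil spanned by $D_1$ and $D_2$. It fixes these two
members and the two singular ones, and hence all members.

\smallskip\noindent
(iv) The pair $(Q^4,Q^3)$ is wonderful. The bundle $\bP(\cO\oplus\cO(1))$ over $Q^3$,
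with its positive section as boundary, is log Fano with the same minimal stratum and
the same normal weight. It is spherical but has two closed orbits. So (c) does not
follow from (a) and (b).
\end{remarks}

\end{document}
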